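\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\Z{{\mathbb Z}}
\newcommand\Aut{{\mathrm{Aut}}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\oG{\overline{G}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\g{\gamma}
\def\l{\lambda}
\def\k{\kappa}

\begin{document}

\title[The isomorphism problem for the Macdonald groups]{The isomorphism problem for the Macdonald groups on 2 parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D15, 20D20, 20D45}
\keywords{Macdonald group, Sylow subgroup, isomorphism problem, automorphism group, deficiency zero}

\begin{abstract}
For integers $\a,\b\neq 1$, the Macdonald group
$G(\a,\b)=\langle x,y\,|\,x^{[x,y]}=x^\a,\,y^{[y,x]}=y^\b\rangle$ is finite and nilpotent, and Szechtman has computed the order and class of its Sylow subgroups. We classify these Sylow subgroups, and hence the groups $G(\a,\b)$, up to isomorphism, for all parameters and all primes. We also find the order of the automorphism group in every case.
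\end{abstract}

\maketitle

\section{Introduction}

Finite groups of deficiency zero often come in families indexed by integers, classical examples being those of Mennicke \cite{Me}, Macdonald \cite{M}, and Wamsley \cite{W}. The first problem about such a family is to find the orders of its members. The next is to decide which members are isomorphic. We solve the latter problem for the Macdonald groups
$$
G(\a,\b)=\langle x,y\,|\,x^{[x,y]}=x^\a,\,y^{[y,x]}=y^\b\rangle,\quad \a,\b\in\Z\setminus\{1\}.
$$

Macdonald \cite{M} proved that $G(\a,\b)$ is finite. Szechtman \cite{S} completed the proof that it is nilpotent, and computed the order and class of each Sylow subgroup $G(\a,\b)_p$, as well as the orders of its generators. These numbers are far from determining the group (see Corollary \ref{count}). More is known for the one-parameter groups $G(\a,\a)$ studied in \cite{MS}. Montoya Ocampo and Szechtman found the automorphism groups of their Sylow subgroups, except for those of order $3^{10}$, in \cite{MS2,MS3}, and decided when $G(\a,\a)_p\cong G(\a',\a')_p$ in \cite{MS4}. The infinite groups $G(1,\b)$ are treated in \cite{BDS}. We know of no earlier solution of either problem for the finite groups with $\a\neq\b$.

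Fix a prime $p$, let $G=G(\a,\b)_p$, and set
$$
A=\a-1=p^mu,\quad B=\b-1=p^nv,\quad q=p^n,\quad \d=\a-\b,\quad \ell=v_p(\d),
$$
where $p\nmid uv$. Since $G(\a,\b)\cong G(\b,\a)$, we take $m\geq n$. All congruences and divisibilities are understood in the ring $\Z_p$ of $p$-adic integers, where a $\gcd$ is always normalized to be a power of $p$. Thus, for odd $p$, the moduli $q/2$ and $q$ are equivalent. When $m=n$ we define
$$
\theta=\frac BA,\qquad t=\frac{(A-B)^2}{AB}-\frac{A+B}{4},\qquad
\pi=q\gcd\big((1+\theta)(1-\theta)^2,\,q/2\big).
$$
Primed letters refer to a second group $G'=G(\a',\b')_p$, also with $m'\geq n'$.

\medskip

\noindent{\bf Theorem A.} {\it We have $G\cong G'$ if and only if $(m,n)=(m',n')$ and the relevant condition below holds.

(a) If $m>n$ and $(p,m,n)\neq(2,2,1)$: $\;uv'\equiv u'v\bmod q$.

(b) If $m=n$ and $q\geq 5$: $\;\theta'\equiv\theta^{\pm1}\bmod q/2\;$ and $\;t'\equiv t\bmod \pi$.

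(c) If $(p,m,n)=(2,2,1)$: $\;\a\equiv\a'\bmod 16$.

(d) If $m=n$ and $q=4$: $\;\min\{\ell,5\}=\min\{\ell',5\}$.

(e) If $m=n$ and $q=3$: $\;\a+\b\equiv\a'+\b'\bmod 9$, and also $\min\{\ell,4\}=\min\{\ell',4\}$ when $\a\equiv\b\equiv7\bmod 9$.

There is no further condition if $m=n$ and $q\leq2$.}

\medskip

\noindent{\bf Theorem B.} {\it Let $m>0$, and let $\varphi$ be Euler's function.

(a) If $m>n$ and $(p,m,n)\neq(2,2,1)$, then $|\Aut(G)|=\varphi(p^m)q^6$.

(b) If $m=n=\ell$, then $|\Aut(G)|=\epsilon\,\varphi(q)q^6\gcd(1+\theta,q/p)^2$, where
$$
\epsilon=\begin{cases}p(p+1)&\text{if }p>3\text{ and }q\mid1+\theta,\\
2&\text{if }p=3\text{ and }q\mid1+\theta,\\
3&\text{if }p=3\text{ and }v_3(1+\theta)=m-1,\\
1&\text{otherwise.}\end{cases}
$$

(c) If $m=n<\ell$ and $q\geq5$, then $|\Aut(G)|=\epsilon\,q^6\pi\gcd((1+\theta)/2,q/8)$, where $\epsilon=2$ if $\theta^2\equiv1\bmod q/2$, and $\epsilon=1$ otherwise.

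(d) The remaining groups fall into ten isomorphism classes:}
$$
\begin{array}{c|cccccc}
G&G(3,3)_2&G(5,3)_2&G(13,3)_2&G(5,13)_2&G(5,21)_2&G(5,5)_2\\ \hline
|\Aut(G)|&2^5&2^9&2^9&2^{14}&2^{15}&2^{15}
\end{array}
$$
$$
\begin{array}{c|cccc}
G&G(4,4)_3&G(7,16)_3&G(7,34)_3&G(7,7)_3\\ \hline
|\Aut(G)|&2\cdot3^8&3^9&3^{12}&2\cdot3^{12}
\end{array}
$$

\medskip

By nilpotence, $G(\a,\b)\cong G(\a',\b')$ if and only if the conditions of Theorem A hold at every prime, and $|\Aut(G(\a,\b))|$ is the product of the numbers in Theorem B.

If $\a=\b$, then $t=-A/2$. So for one-parameter groups Theorem A(b) becomes the condition $\a\equiv\a'\bmod p^{2m}$ of \cite{MS4}, while Theorem B returns the orders $2p^{8m}$, $2^{8m}$, and $2^{15}$ of \cite{MS2,MS3}. We do not use these results, which therefore provide a check on ours.

The invariant $t$ also explains the parameter $v_p(2k^2-u^3)$, where $\d=p^\ell k$, that appears in \cite[Theorem A]{S} when $p$ is odd and $2\ell=3m$. Indeed, in that case $2uv\,t/q\equiv 2k^2-u^3\bmod p^{m/2}$. We further see that exactly two Sylow subgroups attain the largest possible class, namely 7. One of them comes from the group $G(7,34)$ examined by Macdonald in \cite{M2}, and it does not occur in the one-parameter family.

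Our method is as follows. Let $a,b$ be the images of $x,y$ in $G$. An isomorphism $G'\to G$ is given by a generating pair whose commutator normalizes the two cyclic subgroups spanned by its entries. Lemma \ref{bridge} connects two such pairs through a third one, and reduces the problem to the pairs $(a^i,a^sb)$. For these, the defining relations amount to four congruences, which we solve completely. Special substitutions of this kind were used in \cite{MS3,MS4}; the point here is that they account for all isomorphisms. From \cite{S} we use nilpotence, the orders and classes found there, and a few relations, each stated when needed. No computer calculations are involved.

As for notation, $[x,y]=x^{-1}y^{-1}xy$, $y^x=x^{-1}yx$, $[x,y,z]=[[x,y],z]$, and $c=[a,b]$. We write $\g_2,\g_3$ for the terms of the lower central series, $\Phi$ for the Frattini subgroup, and $o(x)$ for the order of $x$. Exponents in a finite $p$-group are taken in $\Z_p$. When a $p$-adic number is given as a cardinality or a density, we mean the associated power of $p$.

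\section{Macdonald pairs}

As $G(\a,\b)$ is finite and nilpotent \cite[Theorem 3.1]{S}, $G$ is its largest $p$-quotient. Since $G/\g_2\cong C_{p^m}\times C_{p^n}$, the pair $(m,n)$ is an invariant of $G$, and $G$ is cyclic if $n=0$. We assume from now on that $(m',n')=(m,n)$ and $n>0$.

The defining relations give, for $i,s\in\Z_p$,
\begin{equation}\label{basic}
(c^i)^{a^s}=c^ia^{-s(\a^i-1)},\quad (c^i)^b=b^{\b^i-1}c^i,\quad [a^i,b]=c^ia^{-\sigma(i)},
\end{equation}
where $\sigma$ is the continuous extension of $\sigma(i)=A\sum_{0\leq k<i}k\a^k$. Thus
\begin{equation}\label{sigma}
\sigma(i)\equiv A\tbinom i2+A^2\,i(i-1)(2i-1)/6\mod A^3.
\end{equation}
Each formula has a mirror image, obtained by $a\leftrightarrow b$, $c\leftrightarrow c^{-1}$, $\a\leftrightarrow\b$.

A generating pair $(x,y)$ of a finite $p$-group $T$ is a \emph{Macdonald pair} if $z=[x,y]$ normalizes $\gen x$ and $\gen y$. It has \emph{type} $(A',B')$ if
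$$
[x,z]=x^{A'},\quad z^yz^{-1}=y^{B'}.
$$
The pairs of type $(A',B')$ correspond to the epimorphisms $G'\to T$. A \emph{first move} passes from a Macdonald pair $(x,y)$ to a Macdonald pair $(x^i,g)$, where $p\nmid i$ and $g\in\gen xy\gen x$. Up to conjugation by a power of $x$, the new pair has the form $(x^i,x^sy)$. A \emph{second move} is defined by exchanging the roles of the two entries. Moves are reversible.

\begin{lemma}\label{bridge}
Let $(x,y)$ and $(x',y')$ be Macdonald pairs of a noncyclic finite $p$-group $T$, and set $H=\gen{x,[x,y]}$, $K'=\gen{y',[x',y']}$. Then $\gen xy\gen x=yH$ and $\gen{y'}x'\gen{y'}=x'K'$. If $T=\gen{y'}H=\gen xK'$, there are exactly
$$
o(x)\,o(y')\,|H|\,|K'|/|T|^2
$$
Macdonald pairs that are reached from $(x,y)$ by a first move and from $(x',y')$ by a second move.
\end{lemma}

\begin{proof}
As $\gen x$ is normal in $H$, we have $\gen xy\gen x=y\gen{x[x,y]}\gen x=yH$, and likewise for $K'$. The candidates are therefore the pairs $(x'',y'')$ with $x''\in\gen x\cap x'K'$ and $y''\in\gen{y'}\cap yH$. The two factorizations of $T$ show that their number is as stated.

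Every candidate is a Macdonald pair. Indeed, $x'',y''\notin\Phi$, so $\gen{x''}=\gen x$ and $\gen{y''}=\gen{y'}$. Write $y''=x^kyx^l$. Then $x'',y''$ generate $T$, and $[x'',y'']=[x'',y]^{x^l}$ lies in $H$ by (\ref{basic}), so it normalizes $\gen{x''}$. By symmetry it also lies in $K'$, so it normalizes $\gen{y''}$.
\end{proof}

We shall need a standard expansion. If $\gen{x,y}$ is metabelian of class at most 4 and $w=[x,y]$, then
\begin{equation}\label{meta}
\begin{split}
(xy)^r=x^r\,&w^{-\binom r2}[w,x]^{-\binom r3}[w,y]^{\binom{r+1}3}\\
&\times[w,x,x]^{-\binom r4}[w,x,y]^{\binom{r+1}4}[w,y,y]^{-\binom{r+2}4}\,y^r.
\end{split}
\end{equation}
Indeed, $(xy)^ry^{-r}=\prod_{0\leq k<r}x[x,y^{-k}]=x^rw^{-P}$, where $P$ is the sum of all $x^jy^{-k}$ with $j\geq0$, $k\geq1$, $j+k<r$. The coefficient of $(x-1)^j(y-1)^k$ in $P$ is $(-1)^k\binom{r+k}{j+k+2}$. In a quotient of $G$ of class at most 3 we obtain
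\begin{equation}\label{three}
(a^sb)^r=a^{rs}[a^s,b]^{-\binom r2}b^r\,a^{As^2\binom r3}b^{Bs\binom{r+1}3},\qquad [a^sb,c]=a^{As}b^{-B}.
\end{equation}

\begin{lemma}\label{eigen}
Suppose $m=n$ and $q\geq3$. Let $Q$ be a quotient of $G$ of class $3$ such that $c$ has order $q$ both in $Q$ and modulo $\g_3(Q)=\gen{a^q,b^q}$. Assume that, for $x,y\in q\Z_p$, we have $a^xb^y=1$ in $Q$ exactly when $x\equiv y\equiv0\bmod q^2/2$. Let $g\in(a^sb)^j\g_2(Q)$, where $p\nmid j$, and let $\l\in q\Z_p$. Then
\begin{equation}\label{qpower}
g^\l=\big(c^{-s\binom\l2}a^{\l s(1+As/3)}b^{\l(1+Bs/3)}\big)^j.
\end{equation}
Moreover, $[g,c]=g^\l$ if and only if $s\in2\Z_p$ and
\begin{equation}\label{eig}
\l(1+Bs/3)\equiv-B,\quad s(A+B+2ABs/3)\equiv0\mod q^2/2,
\end{equation}
in which case $v_p(\l)=m$ and $1+Bs/3$ is a unit.
\end{lemma}

\begin{proof}
For $h\in\g_2(Q)$ we have $(gh)^q=g^qh^q[h,g]^{\binom q2}=g^q$. Since $\binom\l3\equiv\binom{\l+1}3\equiv\l/3\bmod q/2$, (\ref{qpower}) follows from (\ref{three}). Hence $[g,c]=g^\l$ means that $q\mid s\binom\l2$, that the first congruence in (\ref{eig}) holds, and that $\l s(1+As/3)\equiv As\bmod q^2/2$. The first congruence forces $\l/q$ and $1+Bs/3$ to be units, and the other two conditions then take the stated form.
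\end{proof}

\section{The case when $m>n$}

Suppose first that $(p,m,n)\neq(2,2,1)$, so that $m\geq3$ if $p=2$. By \cite[Theorems 5.1, 10.2, 12.2, 14.1]{S}, $G$ has order $p^mq^4$ and class 3. As $b^q\in\g_2$, the cyclic group $\g_2/\g_3$ and the central subgroup $\g_3=\gen{a^A,b^B}$ have exponent dividing $q$. From $|\g_2|=q^3$ and $[b^q,a]=1$ we deduce
\begin{equation}\label{class3}
|\g_2/\g_3|=q,\quad \g_3=\gen{a^A}\times\gen{b^B}\cong C_q\times C_q,\quad c^q=b^{-B\binom q2}.
\end{equation}

\begin{theorem}\label{t1}
If $m>n$ and $(p,m,n)\neq(2,2,1)$, then $G\cong G'$ if and only if $uv'\equiv u'v\bmod q$. Moreover, $|\Aut(G)|=\varphi(p^m)q^6$.
\end{theorem}

\begin{proof}
Since $|G|=|G'|$, it suffices to show that the pairs of type $(A',B')$ are those in $a^i\g_2\times b^j\g_2$ with $(u',v')\equiv ij(u,v)\bmod q$.

A pair $(a',b')$ of this type satisfies $b'^q\in\g_2$. So we need only consider $a'\in(b^ra)^i\g_2$ and $b'\in(a^sb)^j\g_2$, with $p\mid s$ and $p\nmid ij$. Then $[a',b']\in c^d\g_3$, where $d=ij(1-rs)$. For $h\in c^k\g_3$ we have $(gh)^q=g^q(b^{-B}[c,g])^{k\binom q2}$. The last factor is central of order dividing $p$, and is trivial for $g=(a^sb)^j$. Thus the two relations read
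$$
(a^sb)^{B'}=a^{-dAs}b^{dB},\qquad (b^ra)^{A'}=a^{dA}b^{-dBr}.
$$

By (\ref{three}), $(a^sb)^{B'}=a^{sB'}b^{B'}[a^s,b]^{-\binom{B'}2}$. The last factor is trivial unless $p=2$ and $s\equiv2\bmod4$, when it is an element of $\g_3$ of order at most 2. In that event the first relation gives $s(B'+dA)\equiv0\bmod2^{m-1}q$, contrary to $m\geq3$. Hence the first relation holds exactly when $p^m\mid s$ and $B'\equiv dB\bmod q^2$.

The mirror image of (\ref{three}) gives $(b^ra)^{A'}=b^{rA'}c^{r\binom{A'}2}a^{A'}=a^{A'}b^{rE}$, where $E=A'-B\binom{A'}2(q-1)/2$ is divisible by $pq$. Hence the second relation holds exactly when $q\mid r$ and $A'\equiv dA\bmod p^mq$.
\end{proof}

Suppose next that $(p,m,n)=(2,2,1)$. By \cite[Section 12]{S}, $|G|=2^7$, $a^{16}=b^4=c^4=1$, and $a^8=b^2c^2$. Setting $x=a^4$, it follows that $\g_2=\gen x\times\gen c\cong C_4\times C_4$. (In particular $o(a)=16$; the value 8 in \cite[Theorem 12.3]{S} is a misprint.) Writing $\g_2$ additively, (\ref{basic}) yields
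$$
x^a=x,\quad c^a=c-ux,\quad x^b=-x,\quad c^b=-c+2x,\quad b^2=2c+2x.
$$

\begin{theorem}\label{t2}
If $(p,m,n)=(2,2,1)$, then $G\cong G'$ if and only if $\a\equiv\a'\bmod16$. Moreover, $|\Aut(G)|=2^9$.
\end{theorem}

\begin{proof}
The congruence is clearly sufficient. The group $G/\g_2$ acts faithfully on $\g_2$, and the elements that invert $\g_2$ form the coset $a^2b\g_2$. They all have square $(a^2b)^2=a^{10+\a+\a^2}$, which is trivial for $\a\equiv13$ but not for $\a\equiv5\bmod16$. So the congruence is necessary.

Consequently, automorphisms correspond to the Macdonald pairs $(a',b')$ with $v_2(A')=2$ and $v_2(B')=1$. Set $c'=[a',b']\in\pm c+\gen x$. If $b'\in a^2b\g_2$, then $b'^2\in\gen x$ while $[c',b']=2c'\notin\gen x$. Hence $b'\in b\g_2$. The pair $(ba,b)$ qualifies, since its commutator is $c$ and $[ba,c]=\pm(2c+x)=\pm(ba)^4$. Thus exactly half of the automorphisms have $a'\in a^i\g_2$ with $i=\pm1$.

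For any such $a'$, both $a'^4$ and $[a',c']$ generate $\gen x$. If $b'=bh$ with $h\in kc+\gen x$, then $c'\equiv c+(k+\binom i2)x\bmod2\g_2$. So $[c',b']=b^2+2(k+\binom i2)x$, whereas $b'^2=b^2+2kx$. The second relation therefore holds exactly when $i=1$, and $|\Aut(G)|=2|\g_2|^2=2^9$.
\end{proof}

\section{The case when $m=n=\ell$}

Here $p$ is odd and $\theta\not\equiv1\bmod p$. By \cite[Theorems 5.1 and 10.1]{S}, $G$ has order $q^5$ and class 3. Thus (\ref{class3}) holds, and Lemma \ref{eigen} applies to $Q=G$.

Call $g\notin\Phi$ \emph{special} if $[g,c]=g^{\l(g)}$ for some $\l(g)\in q\Z_p$. This property, and the residue of $\l(g)$ modulo $q^2$, depend only on $g\g_2$. A generating pair $(a',b')$ with $[a',b']\in c^d\g_3$ is a Macdonald pair if and only if both entries are special, and its type is then $(d\l(a'),-d\l(b'))$.

Put $f=v_p(1+\theta)$, noting that $f\geq1$ if $p=3$. By (\ref{eig}) and its mirror image, the special elements lie over the following lines of $G/\Phi$:

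$\bullet$ the lines of $a$ and $b$, with $\l=A$ and $\l=-B$, respectively;

$\bullet$ if $p>3$ and $f\geq m$, all other lines, with $\l\equiv A\equiv-B$;

$\bullet$ if $p=3$ and $f=m-1$, the line of $a^sb$ where $A+B+2ABs/3\equiv0\bmod q^2$, with $\l\equiv-B+B^2s/3\equiv-A-2B$.

\noindent Over each of these lines there are $\varphi(q)\gcd(1+\theta,q/p)$ special cosets of $\g_2$.

\begin{theorem}\label{t3}
If $m=n=\ell$, then $G\cong G'$ if and only if $\theta'\equiv\theta^{\pm1}\bmod q$. Moreover, Theorem B(b) holds.
\end{theorem}

\begin{proof}
For ordered pairs of distinct lines in the list, the values of $-\l(b')/\l(a')$ modulo $q$ are exactly $\theta$ and $\theta^{-1}$. In the third case this is because $A,-B,-A-2B$ are the three elements of $A(1+(q/3)\Z)$ modulo $q^2$. The value $\theta$ is attained by $\epsilon$ ordered pairs of lines, with $\epsilon$ as in Theorem B(b).

Replacing $a'$ by its powers, we see that $d$ is equidistributed among the units modulo $q$. So the types that occur are those with $\theta'\equiv\theta^{\pm1}$, and for these $|G'|=q^5$. The type $(A,B)$ occurs $\epsilon\,\varphi(q)\gcd(1+\theta,q/p)^2|\g_2|^2$ times.
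\end{proof}

This agrees with Theorem A. For $q=3$ the condition says that $\a'+\b'\equiv2\equiv\a+\b\bmod9$. For $q\geq5$ it implies $t'\equiv t\bmod\pi$, because $\pi=q\gcd(1+\theta,q)$ and
\begin{equation}\label{t}
t=\theta+\theta^{-1}-2-A(1+\theta)/4.
\end{equation}

\section{Generalities of the case when $m=n<\ell$}\label{general}

We assume in Sections \ref{general}--\ref{small} that $m=n<\ell$. By Theorem \ref{t3}, we may assume that $\ell'>m$ as well. If $q=2$, then $G\cong Q_{16}$ by \cite[Theorem 12.1]{S}, and $|\Aut(Q_{16})|=2^5$. So let $q\geq3$. We call $G$ \emph{singular} if $q=3$ and $\a\equiv\b\equiv7\bmod9$, and \emph{ordinary} otherwise. Set
$$
e=\gcd(q\d,q^3/2),\qquad D=\gcd(q\d^2,q^4/4),
$$
and note that $pq^2\mid e$.

Suppose $G$ is ordinary. The orders found in \cite[Theorems 7.1--7.3, 8.1, 15.1, 16.1--16.5]{S} satisfy
\begin{equation}\label{orders}
o(a)=o(b),\quad e\mid o(a)\mid q^3/2,\quad o(c)\mid q\d/2,\quad |G|=o(a)D.
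\end{equation}
With $A_1=A/2-A^2/6$, we infer from (\ref{basic}) and (\ref{sigma}) that
\begin{equation}\label{az}
[a^z,b]=c^za^{A_1z},\quad (c^z)^b=b^{Bz}c^z,\qquad z\in q\Z_p.
\end{equation}
Let $J_A=A^2/2+A^3/6$ and $J_B=B^2/2+B^3/6$. These are unit multiples of $q^2/2$, so $c$ commutes with $a^{J_A}$ and $b^{J_B}$. As $\sigma(\a)\equiv J_A\bmod q^3/2$, Macdonald's identity $[a^\a,b]=[a,b^\b]^c$ gives, as in \cite{S},
\begin{equation}\label{J}
c^\d=a^{J_A}b^{J_B}=b^{J_B}a^{J_A}.
\end{equation}
Raising this to the power $q/2$ yields $a^{q^3/4}b^{q^3/4}=1$. Hence $\omega=[a^{q^2/2},b]=c^{q^2/2}a^{q^3/4}$ is inverse to its mirror image. Taking the commutator of (\ref{J}) with $b$ and with $a$, we find that
$$
C=\gen\omega=\gen{b^e}=\gen{a^e}
$$
is a central subgroup, of index $eD$.

Suppose $G$ is singular, so that $e=27$. We quote \cite[Section 9]{S}. If $\ell=2$, then $|G|=3^8$, $o(a)=o(b)=27$, and $o(c)=9$. If $\ell\geq3$, then
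\begin{equation}\label{sing}
|G|=3^{10},\quad o(a)=o(b)=81,\quad o(c)=27,\quad a^{27}b^{27}=1.
\end{equation}
Here we let $C=\gen{a^{27},c^9}$, a normal subgroup of index at least $3^8$.

In either case, set $\oG=G/C$. In $\oG$ we have $a^e=b^e=c^{q^2}=1$, the elements $a^{q^2/2}$ and $b^{q^2/2}$ are central, and (\ref{az}) and (\ref{J}) hold. For $x,y,z\in q\Z_p$, put
$$
\{x,y,z\}=a^xb^y[a^z,b]\in\oG.
$$

\begin{prop}\label{lattice}
The map $(x,y,z)\mapsto\{x,y,z\}$ is a homomorphism from $(q\Z_p)^3$ onto the normal subgroup $N=\gen{a^q,b^q,c^q}$ of $\oG$, which has index $q^3$. Its kernel is spanned by
$$
(e,0,0),\quad(0,e,0),\quad(0,0,q^2/2),\quad(AB/2+A^3/6,\,J_B,\,-\d).
$$
Moreover, $\{x,y,z\}^b=\{x,y+Bz,z+x\}$ and $\{x,y,z\}^c=\{\a x,\b^{-1}y,z\}$.
\end{prop}

\begin{proof}
By (\ref{az}) and its mirror image, $N$ is normal and $c^q$ commutes with $a^q$ and $b^q$. Also $(a^q)^{b^q}=a^qc^{q^2}a^{A_1q^2}b^{Bq\binom q2}=a^q$. So $N$ is abelian, the map is an epimorphism, and the conjugation formulas follow. As $\oG/N$ has class at most 2, its order is at most $q^3$.

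The four vectors lie in the kernel, the last one by (\ref{J}) and $J_A+A_1\d\equiv AB/2+A^3/6\bmod e$. In the singular case the first three already give $q^3|N|\leq3^8\leq|\oG|$. In the ordinary case the last vector has order $\max\{2e/q^2,q^2/(2\d)\}$ modulo the others, so
$$
q^3|N|\leq e\gcd(q^4/4,e\d)\leq eD=|\oG|.
$$
Thus equality holds throughout.
\end{proof}

A pair $(a',b')$ is \emph{aligned} if $a'\in\gen a\Phi$ and $b'\in\gen b\Phi$. An exponent $s$ is \emph{admissible} if $p\mid s$ and $s(A+B)\equiv0\bmod q^2/2$. For odd $p$ this just says that $q\mid s$.

\begin{lemma}\label{align}
(a) Every Macdonald pair of $G$ or $\oG$ is aligned after possibly interchanging its entries, and its type satisfies $v_p(A')=v_p(B')=m$. If $(a^i,a^sb)$ is a Macdonald pair, then $s$ is admissible.

(b) If $g\in\gen b\Phi\setminus\Phi$, then $G=\gen gH$, where $H=\gen{a,c}$.
\end{lemma}

\begin{proof}
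By Proposition \ref{lattice}, Lemma \ref{eigen} applies to $Q=\oG/\gen{a^{q^2/2},b^{q^2/2},c^q}$. An entry of a Macdonald pair that is not in $\gen a\Phi$ lies in some coset $(a^sb)^j\g_2$, and then $s\in 2\Z_p$ and (\ref{eig}) holds. For $p=2$ this shows that $s$ is admissible. For odd $p$, the number $A+B+2ABs/3\equiv2A(1+Bs/3)\bmod pq$ has valuation $m$, so $q\mid s$. This and its mirror image prove (a).

As $C\leq H$, we may prove (b) in $\oG$. There $NH$ is normal, with cyclic quotient generated by $g$. By (\ref{qpower}), $g^q=\{x,y,z\}$ with $v_p(y)=m$. Hence $N=\gen{g^q}(N\cap H)$, and $\oG=\gen gNH=\gen gH$.
\end{proof}

\begin{prop}\label{system}
Let $s$ be admissible. For $r\in q\Z_p$ we have, in $\oG$,
\begin{equation}\label{power}
(a^sb)^r=\{rs(1+As/12),\;r(1-Bs/6+q^2s/8),\;rs/2\}.
\end{equation}
If $p\nmid i$, then $(a^i,a^sb)$ is a Macdonald pair of type $(A',B')$ in $\oG$ if and only if, for some $\k\in\Z_p$,
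\begin{align}
A'&\equiv\a^i-1&&\bmod e,\tag{E0}\\
s(A'\a^{-i}+B'+AB's/12)&\equiv\k(AB/2+A^3/6)&&\bmod e,\tag{E1}\\
B'(1-Bs/6+q^2s/8)&\equiv\b^i-1+\k(B^2/2+B^3/6)&&\bmod e,\tag{E2}\\
R:=A\tbinom i2+s(A'+B'/2)+\k\d&\equiv0&&\bmod q^2/2.\tag{E3}
\end{align}
\end{prop}

\begin{proof}
We first note that $e\mid q^2s^2$. Indeed, either $q/4\mid s$, or else $p=2$, $\ell=m+1$, and $e=2q^2$. Let $\sigma=\sigma(s)$ and $w=[a^s,b]=c^sa^{-\sigma}$. Then
$$
[w,a^s]=\{-s(\a^s-1),0,0\},\qquad [w,b]=\{0,1-\b^{-s},-\sigma\}.
$$
Both lie in the normal subgroup $M$ of all $\{x,y,z\}$ with $x,y$ divisible by $\gcd(qs,q^2/2)$, and $w$ centralizes $M$. So the derived subgroup of $\gen{a^s,b}$ lies in the abelian group $\gen wM$. Next,
$$
[w,a^s,a^s]=1,\quad[w,a^s,b]=\{0,0,-s(\a^s-1)\},\quad[w,b,b]=\{0,-B\sigma,0\}.
$$
The last element is central, so the metabelian group $\gen{a^s,b}$ has class at most 4, and (\ref{meta}) applies.

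Put $h=-\binom r2$. Modulo $q^2/2$ we have $h\equiv r/2$, $\binom r3\equiv r/3$, $\binom{r+1}3\equiv-r/6$, and $\sum_{k\geq1}\binom hk(\a^s-1)^{k-1}\equiv h$. Also $\sigma+A_1s\equiv As^2/2\bmod q^2$. Therefore
\begin{gather*}
w^h=c^{sh}a^{-\sigma h}=\{-rAs^2/4,\,0,\,rs/2\},\\
[w,a^s]^{-\binom r3}=\{rAs^2/3,0,0\},\qquad[w,b]^{\binom{r+1}3}=\{0,-rBs/6,0\},\\
[w,a^s,b]^{\binom{r+1}4}=1,\qquad[w,b,b]^{-\binom{r+2}4}=\{0,rq^2s/8,0\}.
\end{gather*}
Everything in the last line is trivial if $p$ is odd. If $p=2$ we used that $r/4$ divides $\binom{r+1}4$, that $\binom{r+2}4$ is an odd multiple of $r/4$, and that $B\sigma\equiv q^2s/2\bmod2q^2$. This proves (\ref{power}).

Now $c'=[a^i,a^sb]=c^ia^{-\sigma(i)}$. Since $a$ has order $e$ in $\oG$, the first defining relation is (E0). By (\ref{basic}) and Proposition \ref{lattice},
$$
(c')^{a^sb}(c')^{-1}=\{-s(\a^i-1)\a^{-i},\;\b^i-1,\;-\sigma(i)-s(\a^i-1)\}.
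$$
By the same proposition, this equals $(a^sb)^{B'}$ exactly when (E1)--(E3) hold for some $\k$.
\end{proof}

We next show that nothing is lost in passing to $\oG$ in the ordinary case.

\begin{lemma}\label{lift}
Suppose $G$ is ordinary.

(a) If $(a^i,a^sb)$ is a Macdonald pair of $\oG$, then its type is unique modulo $e$, and it is also a Macdonald pair of $G$.

(b) If $(A',B')\equiv(A,B)\bmod e$, then $G$ has an aligned pair of type $(A',B')$, and $G\cong G'$.
\end{lemma}

\begin{proof}
(a) By (\ref{power}), $(a^sb)^q=\{x,y,z\}$ with $v_p(x)>v_p(y)=m$. The first two coordinates of a vector in the kernel of Proposition \ref{lattice} generate the same ideal modulo $e$. So the order of $a^sb$ in $\oG$ is a multiple of $e$, which gives uniqueness.

It remains to show that $C\leq\gen{a^sb}$, and we may assume $C\neq1$. Then $e$ is a unit multiple of $q\d$, and $|C|$ divides $q/2$. Hence the $\d$th power map is a homomorphism on the preimage of $N$ in $G$. It kills $C$, and it kills $[a^z,b]$ by (\ref{orders}) and (\ref{az}). So $(a^sb)^{q\d}=a^{x\d}b^{y\d}$, which generates $C$.

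(b) Changing one parameter at a time, we may assume $A'=A$. The hypothesis is symmetric in $G$ and $G'$, so it suffices to find the pair. We may again assume $C\neq1$. Let $s=k\d/2$, where $k\in\Z_p$, and compute in $G$. The element $w=[a^s,b]=c^sa^{A_1s}$ commutes with $a^s$, and $w^q=[a^{qs},b]=1$. As $a^{q^2/2}$ and $b^{q^2/2}$ lie in the second center, $[w,b]\in b^{Bs}C\subseteq\gen{b^{e/2}}$. This subgroup commutes with $a^s$ and has exponent dividing $q/6$. So (\ref{meta}) and (\ref{basic}) give
$$
(a^sb)^{B'}=a^{sB'}w^{B'/2}b^{B'}=a^{sB'}\omega^{sB'/q^2}b^{B'},\qquad c^{a^sb}c^{-1}=b^Ba^{-As}.
$$
Thus $(a,a^sb)$ has type $(A,B')$ if and only if
$$
b^{B-B'}=\Big((a^{q\d})^{(A+B')/(2q)}\,(\omega^{B'/q})^{\d/(2q)}\Big)^k.
$$
Both $a^{q\d}$ and $\omega^{B'/q}$ generate $C$, and exactly one of $(A+B')/(2q)$ and $\d/(2q)$ is a unit. As $b^{B-B'}\in C$, a suitable $k$ exists.
\end{proof}

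Write $(A,B)\to(A',B')$ if some $(a^i,a^sb)$ is a Macdonald pair of type $(A',B')$, in $\oG$ when $G$ is ordinary and in $G$ when $G$ is singular. Let $\mu$ be the density in $\Z_p^2$ of the types $(A',B')$ so obtained, and let $\nu$ be the density of the $(i,s)$ for which $(a^i,a^sb)$ is a Macdonald pair. In the next two sections we determine the relation $\to$ explicitly, and find that:
\begin{itemize}
\item[($*$)] $\to$ is an equivalence relation, compatible with interchanging the two coordinates, and $\nu$ is constant on classes and unchanged by the interchange.
\end{itemize}

\begin{prop}\label{reduce}
Assume $(*)$. Then $G\cong G'$ if and only if $(A,B)\to(A',B')$ or $(A,B)\to(B',A')$. Moreover,
$$
|\Aut(G)|=\epsilon\,\big(\nu|G|/o(a)\big)^2/\mu,
$$
where $\epsilon=2$ if $(A,B)\to(B,A)$, and $\epsilon=1$ otherwise.
\end{prop}

\begin{proof}
If $(A,B)\to(A',B')$, then $G$ has an aligned pair of type $(A',B')$; in the ordinary case this is Lemma \ref{lift}. So $G$ is an image of $G'$, and by symmetry $G\cong G'$.

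Conversely, let $(a',b')$ be the image of the generators of $G'$ under an isomorphism. After an interchange, it is aligned. By Lemma \ref{align}(b), used for both $(a,b)$ and $(b',a')$, Lemma \ref{bridge} provides an intermediate pair. Its type satisfies $(A,B)\to(A'',B'')$ and $(B',A')\to(B'',A'')$, whence $(A,B)\to(A',B')$.

Let $\mathcal P$ be the set of aligned pairs in $G$ whose type is equivalent to $(A,B)$. It is closed under moves, and each member comes from an isomorphism, so its two entries have the same order. By Lemma \ref{bridge}, this order is $o(a)$. The automorphisms sending $(a,b)$ to an aligned pair form a subgroup $\Aut^+(G)$ of index $\epsilon$, which acts simply transitively on the members of $\mathcal P$ of any given type. Therefore $|\mathcal P|=|\Aut^+(G)|\,o(a)^2\mu$.

On the other hand, the map $(i,s,k)\mapsto(a^i,(a^sb)^{a^k})$ onto $\gen a\times bH$ has fibers of equal density. So $(a,b)$ admits $\nu\,o(a)|H|$ first moves. Likewise, each resulting pair $(a'',b'')$ admits $\nu\,o(a)|K''|$ second moves, where $K''=\gen{b'',[a'',b'']}$, and these moves preserve $|K''|$. Give such a path of two moves the weight $|G|^2/(o(a)^2|H||K''|)$. The total weight is $\nu^2|G|^2$. By Lemma \ref{bridge}, the paths ending at a given member of $\mathcal P$ have total weight 1. Thus $|\mathcal P|=\nu^2|G|^2$.
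\end{proof}

We record one consequence of the congruences for $p=2$. Modulo $2q^2$, (E1) reads $s(A'+B')+sq^2/2\equiv\k AB/2$, while (E0) and (E2) give $A'+B'\equiv i(A+B)+\k q^2/2\bmod q^2$. So, given (E0) and (E2), the reduction of (E1) modulo $2q^2$ is
\begin{equation}\label{two}
is(A+B)\equiv\k AB/2+(1+\k)sq^2/2\mod2q^2.
\end{equation}

\section{The case when $m=n<\ell$ and $q\geq5$}

The following identity relates $t$ to the congruence (E3).

\begin{lemma}\label{key}
Suppose that $p\nmid i$, $s$ is admissible, and {\rm(E0)--(E2)} hold. Then $\theta'\equiv\theta\bmod q/2$ and
$$
t-t'\equiv\Big(\frac{1+\theta}{2i}+\frac{\k q}4\Big)R\mod\pi.
$$
\end{lemma}

\begin{proof}
We have $A'\equiv iA\bmod q^2$ and $B'\equiv iB\bmod q^2/2$, which gives the first assertion. Put $k=\k/i+s/3\in\Z_p$. Dividing (E2) by (E0), we find more precisely that
$$
\theta'\equiv\theta(1+kB/2)\mod\gcd(\d,q^2/12).
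$$
By (\ref{t}), changing $\theta'$ by a multiple $\eta$ of this modulus changes $t'$ by a multiple of $\eta\gcd(1-\theta^2,q/4)$. This is divisible by $\pi$, where for $p=2$ we use $q\geq8$. Changing $A'$ by a multiple of $q^2$, with $\theta'$ fixed, does not affect $t'$ modulo $\pi$ either. So we may evaluate $t'$ at $iA$ and $\theta(1+kB/2)$:
$$
t'-t\equiv-\frac{k\d(1+\theta)}2+\frac{k^2AB}4-\frac{(i-1)(A+B)}4-\frac{ikB^2}8\mod\pi.
$$
Since $R\equiv A\binom i2+is(A+B/2)+\k\d\bmod q^2/2$, we obtain
\begin{equation}\label{S}
t'-t+\frac{1+\theta}{2i}R\equiv\frac{s(A+B)(4+5\theta)}{12}+\frac{k^2AB}4-\frac{ikB^2}8\mod\pi.
\end{equation}

If $p$ is odd, then $q^2$ divides $qR$ and each term on the right, as $q\mid s$ and $\theta\equiv1\bmod p$.

If $p=2$, divide the three terms on the right by $q^2/8$. By (\ref{two}) and $uv\theta=v^2$, the quotients are congruent modulo 4 to
$$
-i\k+(1+\k)s,\qquad2\k,\qquad-\k+s.
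$$
Their sum is $\k(1-i+s)\equiv-2\k R/q\bmod4$. So the right side of (\ref{S}) is $-\k qR/4$ modulo $q^2/2$.
\end{proof}

\begin{theorem}\label{t4}
Suppose $m=n<\ell$ and $q\geq5$. Then $(A,B)\to(A',B')$ if and only if
\begin{equation}\label{equiv}
\theta'\equiv\theta\bmod q/2\quad\text{and}\quad t'\equiv t\bmod\pi.
\end{equation}
Moreover, Theorems A(b) and B(c) hold in this case.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{key} and (E3). Conversely, assume (\ref{equiv}). We show that the $(i,s)$ for which $(a^i,a^sb)$ has type $(A',B')$ in $\oG$ have positive density $\nu_0$, given by
\begin{equation}\label{nu0}
e^2D\nu_0=q^4\pi.
\end{equation}

The solutions $i$ of (E0) form one residue class of units modulo $e/q$. Fix one of them. Then $B'\equiv iB\bmod q^2/2$. For admissible $s$, (E2) says that $\k\equiv\k_0+\k_1s/3\bmod2e/q^2$, with $\k_0,\k_1\in\Z_p$ independent of $s$. The choice of $\k$ within this class does not affect (E1), and changes $R$ by an arbitrary multiple of $2e\d/q^2$. We may therefore replace (E3) by
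\begin{equation}\label{R}
R\equiv0\mod\gcd(2\d^2/q,q^2/2).
\end{equation}

\medskip

\noindent{\sc Case I:} $(1+\theta)/2$ is a unit. This covers $p$ odd, and $p=2$ with $\ell\geq m+2$.

\medskip

The admissible exponents are $s=qs_0/4$ with $s_0\in\Z_p$. Substitute $\k=\k_0+\k_1s/3$ in (E1) and divide by $q^2/2$. As $p$ divides $q/12$ and $q^2/96$, we get a polynomial congruence in $s_0$ whose reduction modulo $p$ is linear, with slope $iu(1+\theta)/2\neq0$. By Hensel's lemma, the solutions $s$ form one class modulo $e/(2q)$. For each of them, Lemma \ref{key} gives $R\equiv0\bmod\pi$, which is (\ref{R}). Thus $\nu_0=2q^2/e^2$, and (\ref{nu0}) holds because $D=q^2\pi/2$.

\medskip

In the remaining cases $p=2$ and $\ell=m+1$. Put $\xi=u+v$ and $\xi'=u'+v'$. These are multiples of 4, and $\xi'\equiv i\xi\bmod q/2$. With $g=\gcd(16,q)$, we have
$$
e=2q^2,\qquad D=q^3g/4,\qquad\pi=\gcd(4q\xi,q^2/2),
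$$
and the modulus in (\ref{R}) is $qg/2$. Given (E0), the congruences (E1) and (E2) become
$$
s\xi'\equiv-(\k+s)q/2,\qquad\xi'\equiv i\xi+(\k+s)q/2\mod2q.
$$
For admissible $s$ these are equivalent to
\begin{equation}\label{xi}
(1+s)\xi'\equiv i\xi\bmod2q,\qquad\k\equiv-s(1+2\xi'/q)\bmod4.
\end{equation}

\medskip

\noindent{\sc Case II:} $p=2$, $\ell=m+1$, and $\xi\not\equiv0\bmod q/2$.

\medskip

The solutions $s$ of (\ref{xi}) form one class modulo $2q/\xi$. They are all admissible, and one value of $\k$ serves for all of them. The coefficient of $R$ in Lemma \ref{key} has the valuation of $\xi/2$, so $R$ is divisible by $2\pi/\xi=\gcd(qg/2,q^2/\xi)$. As $s$ runs through its class, $R$ runs through a full class modulo $q^2/\xi$. Hence (\ref{R}) holds on exactly one class of $s$ modulo $\mathrm{lcm}(2q/\xi,g)$, and
$$
e^2D\nu_0=\frac{q^6g}{2\,\mathrm{lcm}(2q/\xi,g)}=\frac{q^5\xi}{4}\gcd(2q/\xi,16)=q^4\pi.
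$$

\medskip

\noindent{\sc Case III:} $p=2$, $\ell=m+1$, and $\xi\equiv0\bmod q/2$.

\medskip

Now $\pi=q^2/2$, and $t+4=\xi^2/(uv)-q\xi/4\equiv q\xi/4\bmod\pi$. So (\ref{equiv}) means that $\xi'\equiv\xi\bmod2q$. Take $\k=-s(1+2\xi'/q)$. Then $R-A\binom i2$ is $s$ times a constant of valuation $m-1$. So (\ref{R}) determines $s$ modulo $g$, and forces $s\equiv i-1\bmod4$. Such an $s$ is admissible and satisfies (\ref{xi}). Thus $\nu_0=1/(2qg)$, and (\ref{nu0}) holds.

\medskip

This proves the first assertion. We next compute $\mu$. In Case III, $A'$ is any number of valuation $m$, and it determines $B'$ modulo $2q^2$. So $\mu=1/(4q^3)$. In Cases I and II, fix $\theta'\equiv\theta\bmod q/2$. The condition on $t'$ is
$$
A'(1+\theta')/4\equiv A(1+\theta)/4+(\theta'-\theta)\big(1-1/(\theta\theta')\big)\mod\pi.
$$
Both $\pi$ and the last term have larger valuation than $A(1+\theta)/4$. So $A'$ ranges over one class modulo $4\pi/(1+\theta)$, whose members have valuation $m$. Passing from $(A',\theta')$ to $(A',B')$ divides densities by $q$, so $\mu=(1+\theta)/(2q^2\pi)$. In all cases,
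$$
q^2\pi\mu=\gcd((1+\theta)/2,q/8).
$$

By Lemma \ref{lift}(a), $\nu=e^2\mu\nu_0=q^4\pi\mu/D$. The numbers $\pi,D,\mu$ depend only on $q$ and on $\theta^{\pm1}$ modulo $q/2$, and $t$ is symmetric in $A$ and $B$. Hence $(*)$ holds. Proposition \ref{reduce} now gives Theorem A(b), as well as $|\Aut(G)|=\epsilon\,q^8\pi^2\mu$, which is Theorem B(c).
\end{proof}

\section{The case when $m=n<\ell$ and $q\in\{3,4\}$}\label{small}

Suppose first that $q=4$. Then $e=o(a)=32$, $|G|=2^{11}$, and every even $s$ is admissible. Condition (E3) says that $s\equiv i-1\bmod4$. Given (E0), condition (E2) says that $\d'\equiv i\d-8\k\bmod32$. Condition (E1) is then (\ref{two}), which amounts to $8\k\equiv s\d\bmod32$. Therefore $\d'\equiv(i-s)\d\equiv\d\bmod32$, and every odd $i$ is possible.

\begin{theorem}\label{t5}
If $m=n$ and $q=4$, then $G\cong G'$ if and only if $\min\{\ell,5\}=\min\{\ell',5\}$. Moreover, $|\Aut(G)|$ is $2^{14}$ if $\ell=3$, and $2^{15}$ otherwise.
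\end{theorem}

\begin{proof}
We have shown that $(A,B)\to(A',B')$ if and only if $\d'\equiv\d\bmod32$, with $\nu=2^{-3}$ and $\mu=2^{-8}$. So $(*)$ holds, and Proposition \ref{reduce} applies.
\end{proof}

Suppose next that $q=3$, so that $e=27$ and $3\mid s$. Condition (E3) says that $i\equiv1\bmod3$, and then (E0) says that $A'\equiv iA\bmod27$. If $G$ is ordinary, that is, $\a\equiv\b\equiv4\bmod9$, then (E1) and (E2) become
\begin{equation}\label{four}
9\k\equiv6s,\qquad B'\equiv iB+3s\mod27.
\end{equation}
If $G$ is singular, the terms involving $\k$ vanish, and they become
\begin{equation}\label{seven}
s\equiv0\bmod9,\qquad B'\equiv iB\bmod27.
\end{equation}

\begin{theorem}\label{t6}
The Sylow $3$-subgroups with $\a\equiv\b\equiv4\bmod9$ are all isomorphic, and have $2\cdot3^8$ automorphisms. Those with $\a\equiv\b\equiv7\bmod9$ form three further isomorphism classes, given by $\ell=2$, $\ell=3$, and $\ell\geq4$. These have $3^9$, $3^{12}$, and $2\cdot3^{12}$ automorphisms, respectively.
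\end{theorem}

\begin{proof}
By (\ref{four}), the ordinary types form a single class, with $\nu=3^{-2}$, $\mu=3^{-4}$, and $|G|/o(a)=3^4$.

Suppose $G$ is singular and $\ell=2$, so that $G=\oG$. By (\ref{seven}), $(A,B)\to(A',B')$ means that $\a'\equiv7\bmod9$ and $\d'\equiv\d\bmod27$. Here $\nu=3^{-3}$, $\mu=3^{-5}$, and $|G|/o(a)=3^5$.

Suppose finally that $G$ is singular and $\ell\geq3$. By the above, we need only consider $i\equiv1\bmod3$ and $9\mid s$. We compute in $G$ by means of (\ref{sing}), noting that $a^{27}=b^{-27}$ is central and $A\equiv B\equiv-3\bmod9$. By (\ref{sigma}),
$$
\sigma(i)\equiv A\tbinom i2\big(1+u(2i-1)\big)\equiv0\mod27.
$$
So $c'=[a^i,a^sb]$ equals $c^i$ modulo the center, and
$$
(c')^{a^sb}(c')^{-1}=b^{\b^i-1}a^{-As}=b^{\b^i-1-3s}.
$$
The element $w=[a^s,b]\in c^s\gen{a^{27}}$ satisfies $w^3=[w,a^s]=1$, and $[w,b]=b^{-3s}$ is central. By (\ref{meta}), $(a^sb)^3=a^{3s}b^{-12s}b^3=b^{3+3s}$. Hence $(a^sb)^{\b^i-1}=b^{\b^i-1-3s}$. Thus $(a^i,a^sb)$ is a Macdonald pair, and its type is $(\a^i-1,\b^i-1)$, uniquely modulo 81. It follows that $(A,B)\to(A',B')$ means that $\a'\equiv7\bmod9$ and $\d'\equiv\d\bmod81$. Here $\nu=3^{-3}$, $\mu=3^{-6}$, and $|G|/o(a)=3^6$.

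So $(*)$ holds, and Proposition \ref{reduce} gives all assertions.
\end{proof}

This completes the proof of Theorems A and B.

\section{Two consequences}

\begin{cor}\label{count}
Fix an odd prime $p$ and integers $m<\ell<2m$. The groups $G(\a,\b)_p$ with $v_p(\a-1)=v_p(\b-1)=m$ and $v_p(\a-\b)=\ell$ form exactly
$$
\tfrac12\,\varphi(p^{2m-\ell})\,\varphi\big(p^{\min\{2\ell-2m,\,m\}}\big)
$$
isomorphism classes.
\end{cor}

\begin{proof}
There are $\varphi(p^{2m-\ell})$ possible residues of $\theta$ modulo $q$, none equal to its inverse. The types with a given residue have density $(1-1/p)/q^3$, and each class in Theorem \ref{t4} has density $1/(q^2\pi)$. So each residue carries $\varphi(\pi/q)$ classes.
\end{proof}

When $2\ell\neq3m$, all of these groups have the same order, the same class, and the same values of $o(a),o(b),o(c)$, by \cite[Theorems 7.2 and 7.3]{S}.

By \cite[Theorem D]{MS4}, $G(\a,\a)\cong G(2-\a,2-\a)$ for only finitely many $\a$. With two parameters such isomorphisms are common.

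\begin{cor}
If $\a$ or $\b$ is even, then $G(\a,\b)\cong G(2-\a,2-\b)$ if and only if $G(\a,\b)$ has class at most $3$.
\end{cor}

\begin{proof}
The substitution replaces $(A,B)$ by $(-A,-B)$, and the Sylow 2-subgroups are cyclic of the same order. Let $p$ be odd. If $n=0$ or $\ell=n$, then $G$ has class at most 3, and $G\cong G'$ by Theorem A(a) and Theorem \ref{t3}. Otherwise $0<m=n<\ell$, and $G$ has class at least 5 by \cite{S}. In this case $G\not\cong G'$. Indeed, if $q\geq5$ then $t'-t=(A+B)/2$ has valuation $m<v_p(\pi)$, and if $q=3$ then $\a+\b\not\equiv\a'+\b'\bmod9$.
\end{proof}

\end{document}
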